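\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{The rate of escape on polycyclic and metabelian groups by cancellation of letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thompson proved that symmetric, finitely supported random walks escape at rate $n^{1/2}$ on torsion-free polycyclic groups with exponentially distorted nilpotent kernel. We give a short proof that needs neither a normal form in the group nor any structure theory. Cancelling the steps of the walk against their inverses, in order of arrival, bounds the distance travelled by the running maxima of finitely many walks on $\Z$, plus a logarithm. The same lemma also treats a class of abelian-by-cyclic groups.
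\end{abstract}

\keywords{law of the iterated logarithm, metabelian group, polycyclic group, random walk, rate of escape, subgroup distortion.}
\subjclass[2020]{60B15, 20F65.}

\maketitle

\section{Introduction}\label{sec:intro}

How far from its starting point is a random walk on a group after $n$ steps? On many amenable groups the distance is $o(n)$, and its order of magnitude can be measured in probability, in mean, or along a typical trajectory. We recall the terminology of Revelle \cite{Revelle} and Thompson \cite{Thompson}.

Let $G$ be a finitely generated group with a word length $|\cdot|_G$. The walk $X_n=\xi_1\cdots\xi_n$ with independent steps of law $\mu$ is \emph{adapted} if $\mu$ is symmetric and its support is finite and generates $G$. Simple symmetric random walks are adapted.

\begin{definition}[Escape exponent $\alpha$]\label{def:escape}
A random walk has escape exponent $\alpha$ if it has the following three properties.
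\begin{enumerate}
\item \emph{Tight degree of escape.} There are $\gamma,\delta,\beta,c_1,c_2>0$ such that, for $n\geq1$ and $x\geq0$,
\[
P(|X_n|_G>\gamma n^\alpha)\geq\delta,\qquad P(|X_n|_G>xn^\alpha)\leq c_1\exp(-c_2x^\beta).
\]
\item \emph{Displacement exponent.} For $n\geq1$, the ratio $\E|X_n|_G/n^\alpha$ is bounded away from $0$ and $\infty$.
\item \emph{Law of the iterated logarithm.} Almost surely,
\[
0<\limsup_{n\to\infty}\frac{|X_n|_G}{(n\log\log n)^\alpha}<\infty.
\]
\end{enumerate}
\end{definition}

These properties do not depend on the choice of word length. (In \cite{Thompson} one generic constant stands for both $c_1$ and $c_2$.)

The exponent is $1/2$ on infinite groups of polynomial growth, by work of Hebisch and Saloff-Coste \cite{HSC}. Revelle \cite{Revelle} found the same behavior for certain walks on Baumslag--Solitar groups and on a lattice in Sol. Thompson then treated all adapted walks on a class of polycyclic groups. Following him, we say that a finitely generated subgroup $N<G$ has \emph{upper exponential distortion} if, for some $c>0$,
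\begin{align}\label{eq:ued}
|h|_G\leq c\log(|h|_N+1)+c\qquad\text{for all }h\in N.
\end{align}
This condition too is independent of the word lengths chosen. The purpose of this note is to give a short proof of his main theorem \cite[Theorem 1]{Thompson}.

\begin{theorem}[Thompson]\label{thm:pc}
Let $1\to N\to G\to\Z^r\to1$ be exact, with $G$ a non-trivial torsion-free polycyclic group and $N$ finitely generated and nilpotent. If $N$ has upper exponential distortion in $G$, then every adapted random walk on $G$ has escape exponent $1/2$.
\end{theorem}

Thompson's proof fixes a section of $\Z^r$ in $G$ and the associated normal form. It imports an estimate of Pittet and Saloff-Coste \cite{PSC} on the failure of this section to be a homomorphism, and it then controls both coordinates of the normal form by induction along the path.

Two later works reach all polycyclic groups by heavier means. Peres and Zheng \cite{PZ} prove $\E\max_{k\leq n}|X_k|_G=O(n^{1/2})$, using Tessera's bounds on the spectral profile of balls. Brieussel, Tessera and Zheng \cite{BTZ} prove Gaussian tails and the upper law of the iterated logarithm, using the structure of solvable Lie groups. They also recast Thompson's argument as a transfer principle from $G/N$ to $G$, valid for normal subgroups that satisfy
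\[
|h_1\cdots h_n|_G\leq C\log n+C\max_i|h_i|_G\qquad(h_i\in N).
\]
To obtain this hypothesis from the one-sided condition \eqref{eq:ued}, one still needs a bound in the opposite direction, namely that $N$ is at most exponentially distorted.

Our proof does not follow the walk in $G/N$. We regard the trajectory as a word in a free group and record only the signed number of times each generator has been used. One lemma about words, with a one-paragraph proof, then takes the place of the section, the normal form, the imported estimate and the transfer principle. Beyond it we use three classical facts about sums of bounded independent random variables.

The same lemma applies to some metabelian groups, where the kernel need not be finitely generated. Say that $f=\sum_i f_it^i\in\Z[t,t^{-1}]$ has a \emph{dominant coefficient} if $2\max_i|f_i|>\sum_i|f_i|$.

\begin{theorem}\label{thm:meta}
Let $G=A\rtimes_\phi\Z$ be finitely generated, with $A$ abelian. If $f(\phi)=0$ for some $f\in\Z[t,t^{-1}]$ with a dominant coefficient, then every adapted random walk on $G$ has escape exponent $1/2$.
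\end{theorem}

\textit{Remark.} What we offer is the proof, not the conclusions, and its ingredients have precedents. The plan of bounding $|X_n|_G$ by the maximum of an abelian walk plus $\log n$ is Thompson's, and so is the toppling of polynomials in Section \ref{sec:meta}. The exponential bound on conjugates is standard and appears in \cite{PSC,Thompson}. Commuting a letter until it cancels is the usual proof of the quadratic isoperimetric inequality for $\Z^d$; see \cite{Bridson} for background. Counting generators by an auxiliary walk on $\Z^d$ is common in the study of mixing times, for instance in \cite{HOT}. The point here is that, if cancellations are made in order of arrival, this auxiliary walk controls the length of every conjugator.

Section \ref{sec:cancel} contains the lemma, and Section \ref{sec:ued} completes the proof of Theorem \ref{thm:pc}. Section \ref{sec:meta}, which is not needed for that proof, establishes Theorem \ref{thm:meta}. We end with some examples. Results of \cite{Thompson} are numbered as in its arXiv version.

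\section{A cancellation lemma for words}\label{sec:cancel}

Let $S$ be a finite set. A \emph{letter} is a formal symbol $s$ or $s^{-1}$ with $s\in S$, and $[x,y]=xyx^{-1}y^{-1}$. For a word $w=x_1\cdots x_n$, let $e_s(w)$ be the number of occurrences of $s$ minus the number of occurrences of $s^{-1}$. Put
\[
M(w)=\max_{k\leq n}\ \sum_{s\in S}|e_s(x_1\cdots x_k)|.
\]
For $n\geq1$ we have $1\leq M(w)\leq n$.

\begin{lemma}[Cancellation lemma]\label{lem:cancel}
Let $w$ be a word of length $n\geq1$, and let $M=M(w)$. In the free group on $S$ we have $w=hu$, where $u$ is a word of length at most $M$, and $h$ is a product of at most $n^2$ elements $p[x,y]p^{-1}$, with $x,y$ letters and $p$ a word of length at most $M$.
\end{lemma}

\begin{proof}
Read $w=x_1\cdots x_n$ from left to right. Whenever the letter just read has an inverse somewhere to its left, move it leftwards, one place at a time, until it meets an inverse, and delete the pair. After $k$ letters have been processed, the current word is $u_kx_{k+1}\cdots x_n$, where $u_k$ has the same exponent sums as $x_1\cdots x_k$ and never contains both a letter and its inverse. The length of $u_k$ is therefore $\sum_s|e_s(x_1\cdots x_k)|\leq M$. Deleting a pair does not change the group element. Moving $y=x_{k+1}$ past a letter $x$ splits off one factor on the left:
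\[
p\,xy\,v=\bigl(p[x,y]p^{-1}\bigr)\cdot p\,yx\,v .
\]
Here $p$ is a prefix of $u_k$, so its length is at most $M$. There are at most $nM\leq n^2$ moves in all, and we take $u=u_n$.
\end{proof}

\section{Upper exponential distortion and the rate of escape}\label{sec:ued}

Nilpotency and the absence of torsion play no role in the argument. We prove the following statement, which contains Theorem \ref{thm:pc} as well as its variant \cite[Theorem 4]{Thompson}.

\begin{theorem}\label{thm:ued}
Let $G$ be an infinite finitely generated group, and let $N$ be a finitely generated subgroup containing $[G,G]$. If $N$ has upper exponential distortion in $G$, then every adapted random walk on $G$ has escape exponent $1/2$.
\end{theorem}

Fix an adapted walk with step law $\mu$. Let $S$ be the support of $\mu$, and let $|\cdot|_G$ be the word length for $S$. To form words, we treat the elements of $S$ as distinct formal symbols, ignoring all relations among them. We write $|w|_G$ for the length of the element of $G$ that a word $w$ represents.

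\begin{lemma}\label{lem:length}
Under the hypotheses of Theorem \ref{thm:ued}, there is $C>0$ such that
\begin{align}\label{eq:key}
|w|_G\leq C\bigl(M(w)+\log n\bigr)\qquad\text{for every word $w$ of length $n\geq1$.}
\end{align}
\end{lemma}

\begin{proof}
Since $N$ contains $[G,G]$, it is normal. Define $|\cdot|_N$ by a finite symmetric generating set $B$ of $N$ that contains all commutators of two letters. Choose $q\geq1$ with $|xgx^{-1}|_N\leq q$ for all letters $x$ and all $g\in B$. Conjugation by a letter then multiplies $|\cdot|_N$ by at most $q$. So the element $h$ of Lemma \ref{lem:cancel}, evaluated in $G$, lies in $N$ and has $|h|_N\leq n^2q^M$. By \eqref{eq:ued},
\[
|w|_G\leq|h|_G+M\leq c\log(n^2q^M+1)+c+M .
\]
As $M\geq1$, this gives \eqref{eq:key}.
\end{proof}

What remains is a statement about walks on $\Z$. Let $Z_n$ be the partial sums of independent, identically distributed, symmetric random variables, bounded in absolute value by $b$ and of variance $\sigma^2>0$. Put $Z_n^*=\max_{k\leq n}|Z_k|$. We use the following classical facts.
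\begin{enumerate}[(a)]
\item $P(Z_n^*>x\sqrt n)\leq2\exp(-x^2/2b^2)$ for $n\geq1$ and $x\geq0$. This is Hoeffding's maximal inequality \cite{Hoeffding}.
\item $P(|Z_n|>\sigma\sqrt n/2)\geq3\sigma^2/16b^2$ for $n\geq1$. This is the Paley--Zygmund inequality for $Z_n^2$, since $\E Z_n^2=\sigma^2n$ and $\E Z_n^4\leq3b^2\sigma^2n^2$.
\item $\limsup_n|Z_n|/\sqrt{2n\log\log n}=\sigma$ almost surely \cite{HW}. In particular, $Z_n^*=O(\sqrt{n\log\log n})$ almost surely.
\end{enumerate}

\begin{lemma}\label{lem:prob}
If a group $G$ maps onto $\Z$, and \eqref{eq:key} holds for the support $S$ of an adapted walk on $G$, then this walk has escape exponent $1/2$.
\end{lemma}

\begin{proof}
Take $\zeta_1,\zeta_2,\ldots$ of law $\mu$ and uniform signs $\epsilon_1,\epsilon_2,\ldots$, all independent. Since $\mu$ is symmetric, we may realize $X_n$ as the value in $G$ of the word $w_n=\zeta_1^{\epsilon_1}\cdots\zeta_n^{\epsilon_n}$. For each $s\in S$,
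\[
Y_{s,n}=e_s(w_n)=\sum_{i\leq n}\epsilon_i\mathbf 1_{\{\zeta_i=s\}}
\]
is a symmetric walk on $\Z$ with steps bounded by $1$ and of variance $\mu(s)>0$. Let $\chi:G\to\Z$ be a surjective homomorphism, and put $b=\max_{s\in S}|\chi(s)|$. Then $\chi(X_n)$ is a symmetric walk with steps bounded by $b$, and its variance is positive because $S$ generates $G$. By \eqref{eq:key} and $\log n\leq\sqrt n$,
\begin{align}\label{eq:sandwich}
b^{-1}|\chi(X_n)|\ \leq\ |X_n|_G\ \leq\ C\Bigl(\sqrt n+\sum_{s\in S}Y_{s,n}^*\Bigr).
\end{align}

The left inequality, with (b) and (c), gives the three lower bounds in Definition \ref{def:escape}. The right inequality, with (c), gives the upper bound in the law of the iterated logarithm. For the tail, let $d=\#S$. If $x\geq2C$ and $|X_n|_G>x\sqrt n$, then $Y_{s,n}^*>x\sqrt n/(2Cd)$ for some $s$. So (a) gives
\[
P(|X_n|_G>x\sqrt n)\leq2d\exp\Bigl(-\frac{x^2}{8C^2d^2}\Bigr).
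\]
This also holds for $0\leq x<2C$, where the right side exceeds $1$. Integrating over $x$ gives $\E|X_n|_G=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ued}]
If $N$ had finite index, we would have $|h|_N\leq C'|h|_G$ on $N$, and \eqref{eq:ued} would force $N$, hence $G$, to be finite. So $G/N$ is an infinite finitely generated abelian group, and $G$ maps onto $\Z$. Now apply Lemmas \ref{lem:length} and \ref{lem:prob}.
\end{proof}

\section{Metabelian groups}\label{sec:meta}

When the kernel is not finitely generated, a division with remainder takes the place of \eqref{eq:ued}. For $F\in\Z[t,t^{-1}]$, let $K(F)$ be the largest absolute value of a coefficient of $F$.

\begin{proof}[Proof of Theorem \ref{thm:meta}]
By Lemma \ref{lem:prob} it suffices to prove \eqref{eq:key}. Let $\chi:G\to\Z$ be the projection, and let $b=\max_{s\in S}|\chi(s)|$. Conjugation by $p$ acts on $A$ as $\phi^{\chi(p)}$. So the element $h$ of Lemma \ref{lem:cancel} is, in additive notation,
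\[
h=\sum_a F_a(\phi)a .
\]
Here $a$ runs over the finitely many elements of $A$ that are commutators of two letters, $K(F_a)\leq n^2$, and the exponents of $F_a$ lie in $[-bM,bM]$. We fix $a$, write $F=F_a$, and show that $|F(\phi)a|_G=O(M+\log n)$.

After multiplying $f$ by $\pm t^i$, we may write $f=D-z$, where $D$ is a positive integer and $\sum_i|z_i|=\theta D$ with $\theta<1$. Divide each coefficient of $F$ by $D$, rounding towards zero, to get $F=DQ+R$ with $K(Q)\leq K(F)/D$ and $K(R)<D$. Then $F'=zQ+R=F-fQ$ satisfies
\[
F'(\phi)=F(\phi),\qquad K(F')\leq\theta K(F)+D,
\]
and the interval containing the exponents has widened by a bounded amount. Repeat this $j=O(1+\log n)$ times, so that $\theta^jn^2\leq1$. The resulting polynomial $\sum_im_it^i$ has $|m_i|\leq1+D/(1-\theta)$, and its exponents lie in $[-L,L]$ for an integer $L=O(M+\log n)$. If $\tau$ is the generator of $\Z$ that acts by $\phi$, then $F(\phi)a$ equals
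\[
\tau^{-L}\,a^{m_{-L}}\,\tau\,a^{m_{-L+1}}\,\tau\cdots\tau\,a^{m_L}\,\tau^{-L},
\]
which has length $O(L)$ in $G$.
\end{proof}

\textit{Remark.} In \cite[Theorem 2]{Thompson}, escape exponent $1/2$ is obtained for particular generating sets when a multiple $f$ of the characteristic polynomial of $\phi$ satisfies a condition called (EDP). That condition is used, in the proof of \cite[Lemma 4.3]{Thompson}, in the form $\bigl(\sum_{i\neq0}|f_i|\bigr)\max_{i\neq0}|f_i|<f_0$. This inequality makes $f_0$ dominant, and $f(\phi)=0$ by the Cayley--Hamilton theorem. So Theorem \ref{thm:meta} covers those groups, for all adapted walks.

\section{Summary and examples}

Both theorems come from the deterministic inequality \eqref{eq:key}. The proof gives the tail bound with $\beta=2$. Since the right side of \eqref{eq:sandwich} increases with $n$, all the upper bounds also hold for $\max_{k\leq n}|X_k|_G$.

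Theorem \ref{thm:meta} applies to the following groups:
\begin{enumerate}
\item $\Z^2\rtimes_\phi\Z$ with $\phi\in\mathrm{SL}_2(\Z)$ and $|\operatorname{tr}\phi|\geq3$, taking $f=t^2-(\operatorname{tr}\phi)t+1$;
\item $BS(1,m)=\Z[1/m]\rtimes\Z$ with $m\geq2$, taking $f=t-m$;
\item the lamplighter group $(\Z/m\Z)\wr\Z$ with $m\geq2$, taking $f=m$.
\end{enumerate}
We have not treated kernels that are only partly exponentially distorted. For these, see \cite[Theorem 3]{Thompson} and, in much greater generality, \cite{BTZ}.

\end{document}
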